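\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A Boltzmann model for rod alignment with Gaussian noise]{The complete phase diagram of a Boltzmann model for rod alignment with Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homogeneous Boltzmann equation of Bertin, Droz and Gr\'egoire with constant collision rate. Two colliding directions on the circle are replaced by their midpoint plus a Gaussian error of variance $\sigma^2$. We determine the large time behavior for every $\sigma>0$ and every initial probability measure. At and above the critical noise, all solutions tend to the uniform distribution. At every noise level below it, there is exactly one ordered equilibrium up to rotation. It is nonlinearly stable, every solution converges exponentially fast to an equilibrium, and the limit is ordered for an open and dense set of data. No entropy is known for this equation. The proof rests on an exact reduction to a noiseless model and on a gap in the values that the order parameter can take on invariant sets.
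\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the onset of order in a large population of agents which align their directions in pairwise encounters. We work with the Boltzmann equation proposed by Bertin, Droz and Gr\'egoire \cite{BDG06,BDG09} as a collisional version of the Vicsek model \cite{Vicsek}. Our aim is to find all its equilibria and the limit of every solution, at all noise intensities.

For the Fokker--Planck description of alignment with dipolar interaction, this program was completed by Frouvelle and Liu \cite{FL}, with the help of a free energy. The Boltzmann description has no known entropy and no collisional invariant besides mass, and its ordered equilibria are not explicit. Away from the transition they are usually computed from truncated Fourier hierarchies \cite{BDG09}, and low order truncations can show spurious instabilities \cite{PBGC}.

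In the spatially homogeneous case, with constant (Maxwellian) collision rate, the equation reads
\begin{equation}\label{eq:B}
\partial_t f=g*M(f,f)-f .
\end{equation}
The unknown is a probability measure on $\T=\R/2\pi\Z$, and $M(f,f)$ is the law of the midpoint of the shorter arc between two independent points of law $f$. For antipodal points each midpoint has probability $1/2$. As in \cite{BDG06}, the noise $g$ is the centered Gaussian law of variance $\sigma^2$, wrapped on the circle. The derivation of such equations from particle systems is given in \cite{CDW}.

The closest earlier work is that of Carlen, Carvalho, Degond and Wennberg \cite{CCDW}. They show that the uniform distribution loses linear stability when the first Fourier coefficient $\gamma$ of $g$ crosses $\pi/4$. For noises with finitely many Fourier modes, they construct a branch of ordered equilibria just above this value and prove its linear stability under even perturbations. With infinitely many modes, as for the Gaussian, their analysis is formal. So are that of Ben-Naim and Krapivsky \cite{BK} for a model with diffusion, and that of Kanzler and Schmeiser \cite{KS} for a model of myxobacteria. For $\sigma=0$, Degond, Frouvelle and Raoul \cite{DFR} prove that Dirac masses attract nearby data, and they point to the lack of a global Lyapunov functional as a main obstacle. These results are all local, both in the noise and in the data.

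Our main result, Theorem \ref{thm:main}, is global in both. For every $\gamma\in(\pi/4,1)$, the ordered equilibrium exists, is unique up to rotation, and attracts an open and dense set of data exponentially fast. All other solutions tend to the uniform distribution. Thus there is no secondary bifurcation, no hysteresis, and no rotating or oscillating state at any positive noise level.

The proof starts from the observation that, on limit sets, the Gaussian noise can be factored out of \eqref{eq:B} exactly. What remains is a noiseless model in which the choice between the two midpoints is blurred. For $\gamma\le0.935$ we show that the higher Fourier modes follow the first one closely enough for the dynamics to be of gradient type. For $\gamma\ge0.935$ this argument is no longer available. There we use the positivity of $f$ to show that a non-trivial invariant set must come close to perfect alignment, where the flow is a contraction. The decimal constants below are values of explicit expressions, and the numerical inequalities can be checked with a pocket calculator.

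Section \ref{sec:fourier} contains the reduction to a noiseless model. In Section \ref{sec:main} we state the theorem and deduce it from a statement about invariant sets. That statement is proved in Section \ref{sec:strong} for strong and moderate noise, and in Sections \ref{sec:gap} and \ref{sec:aligned} for weak noise. Section \ref{sec:conclu} lists some open questions.

\section{Fourier series expansion and elimination of the noise}\label{sec:fourier}

Let $\cP$ be the set of probability measures on $\T$, $\cU$ the uniform one, and $\|\cdot\|$ the total variation norm. We write $a_k=\int e^{ikx}f(dx)$ and $\gamma=e^{-\sigma^2/2}$. The wrapped Gaussian of variance $\tau\sigma^2$ is denoted by $g_\tau$. Its Fourier coefficients are $\gamma^{\tau k^2}$, and $g=g_1$.

Given an even function $s:\R\to[-1,1]$ with $s(u+2\pi)=-s(u)$, define a symmetric bilinear operator on measures by
\[
\langle\psi,M_s(f,h)\rangle=\iint\Big[\tfrac{1+s(x-x')}2\,\psi\big(\tfrac{x+x'}2\big)+\tfrac{1-s(x-x')}2\,\psi\big(\tfrac{x+x'}2+\pi\big)\Big]f(dx)\,h(dx').
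\]
The integrand does not depend on the real representatives of $x$ and $x'$, and $\|M_s(f,h)\|\le\|f\|\,\|h\|$. We have $M=M_{s_0}$ with $s_0(u)=\operatorname{sgn}\cos(u/2)$. So \eqref{eq:B} is a quadratic differential equation in the Banach space of measures, and it leaves $\cP$ invariant.

A \emph{complete trajectory} is a solution $\R\to\cP$. An \emph{invariant set} is a non-empty compact union of complete trajectories. By Duhamel's formula, $f_t-e^{-t}f_0$ stays bounded in $C^1(\T)$. Hence the $\omega$-limit set of every solution is an invariant set.

Let $\xi$ be a standard normal variable, and put $s_\tau(u)=\E\,s_0(u+\sqrt{2\tau}\,\sigma\xi)$. From now on $s=s_2$, so that
\begin{equation}\label{eq:s}
s(u)=\sum_{j\ge0}(-1)^j\eps_j\cos\big((j+\tfrac12)u\big),\qquad \eps_j=\frac4\pi\,\frac{\gamma^{(2j+1)^2}}{2j+1}.
\end{equation}

\begin{proposition}\label{prop:red}
For all measures $\eta,\eta'$ and all $\tau\ge0$,
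\begin{equation}\label{eq:inter}
g*M(g_\tau*\eta,\,g_\tau*\eta')=g_{1+\tau/2}*M_{s_\tau}(\eta,\eta').
\end{equation}
Every complete trajectory of \eqref{eq:B} has the form $f_t=g_2*\nu_t$, where $\nu_t\in\cP$ solves
\begin{equation}\label{eq:nu}
\partial_t\nu=M_s(\nu,\nu)-\nu .
\end{equation}
The Fourier coefficients $\nu_k=\gamma^{-2k^2}a_k$ satisfy $\dot\nu_k=Q_k(\nu)-\nu_k$, with
\begin{equation}\label{eq:Q}
Q_{2n}(\nu)=\nu_n^2,\qquad Q_{2n+1}(\nu)=\sum_{j\ge0}(-1)^j\eps_j\,\nu_{n-j}\,\nu_{n+1+j}.
\end{equation}
\end{proposition}

\begin{proof}
Add independent Gaussians of variance $\tau\sigma^2$ to $x$ and $x'$. Their half-sum and their difference are independent, with variances $\tau\sigma^2/2$ and $2\tau\sigma^2$. This gives \eqref{eq:inter}.

A complete trajectory satisfies $f_t=\int_0^\infty e^{-t'}g*M(f_{t-t'},f_{t-t'})\,dt'$. If it lies in the compact convex set $g_\tau*\cP$, it therefore lies in $g_{1+\tau/2}*\cP$. By induction it lies in $g_{\tau_n}*\cP$ with $\tau_n=2-2^{1-n}$, and hence in $g_2*\cP$. Now \eqref{eq:inter} with $\tau=2$ gives \eqref{eq:nu}, and \eqref{eq:Q} follows from \eqref{eq:s}.
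\end{proof}

We describe invariant sets either by $f$ or by $\nu$. The coefficients $a_k$ solve the system found in \cite{BK,CCDW}, namely $\dot a_k=\gamma^{k^2}Q^0_k(a)-a_k$, where $Q^0$ is \eqref{eq:Q} with $\eps_j$ replaced by $4/(\pi(2j+1))$. As in those papers, it is essential that the even modes are driven by squares.

\section{The phase diagram}\label{sec:main}

Let $\sigma_c=\sqrt{2\log(4/\pi)}\approx0.695$, which corresponds to $\gamma=\pi/4$.

\begin{theorem}\label{thm:main}
Let $\sigma>0$. Convergence is meant in total variation.
\begin{itemize}
\item[(i)] If $\sigma\ge\sigma_c$, every solution of \eqref{eq:B} in $\cP$ converges to $\cU$. The convergence is exponential if $\sigma>\sigma_c$.
\item[(ii)] If $\sigma<\sigma_c$, there is a smooth, positive, even density $F_\sigma$ with $a_1(F_\sigma)>0$ such that the equilibria in $\cP$ are exactly $\cU$ and the rotations of $F_\sigma$. These rotations are stable, and $\cU$ is unstable.
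\item[(iii)] If $\sigma<\sigma_c$, every solution in $\cP$ converges exponentially fast to one equilibrium. The data for which the limit is a rotation of $F_\sigma$ form an open and dense subset of $\cP$.
\item[(iv)] As $\sigma\uparrow\sigma_c$, $a_1(F_\sigma)$ is of exact order $(\sigma_c-\sigma)^{1/2}$. As $\sigma\downarrow0$, we have $a_1(F_\sigma)=e^{-\sigma^2}\big(1+O(e^{-\pi^2/8\sigma^2})\big)$.
\end{itemize}
\end{theorem}

The exceptional set in (iii) contains, for instance, all data invariant under a non-trivial rotation. Statement (iv) confirms for the Gaussian the exponent $1/2$ predicted in \cite{BK,CCDW}. It also links the branch to $g_2$, the wrapped version of the equilibrium of the model on the line.

The linearization of \eqref{eq:B} at an equilibrium $F$ is $L-I$, where $Lh=2g*M(F,h)$ acts on measures of zero mass. The operator $L$ is compact. The work lies in the following statement.

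\begin{proposition}\label{prop:key}
Let $\sigma>0$.
\begin{itemize}
\item[(a)] The non-uniform equilibria, if there are any, are the rotations of one even density $F$ with $a_1(F)>0$. There are none if $\gamma\le\pi/4$.
\item[(b)] At $F$, the only eigenvalue of $L-I$ with non-negative real part is $0$. It is algebraically simple, with eigenvector $F'$.
\item[(c)] An invariant set either equals $\{\cU\}$ or contains a non-uniform equilibrium.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the principle of linearized stability in the form of \cite{PSZ}. Suppose that a $C^1$ manifold of equilibria is tangent to the kernel of the linearization, that $0$ is a semisimple eigenvalue, and that the rest of the spectrum lies in the open left half-plane. Then the equilibrium is stable, and nearby solutions converge exponentially to a point of the manifold. By (b), this applies to the circle of rotations of $F$. Applying (c) to $\omega$-limit sets, we find that every solution either converges to $\cU$ or converges exponentially to a rotation of $F$. The second case is an open condition on the data.

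At $\cU$, the spectrum of $L-I$ consists of the numbers $4\gamma^{k^2}\sin(k\pi/2)/(\pi k)-1$, $k\neq0$. Together with (a), this gives (i).

Let $\gamma>\pi/4$. Then $\cU$ is hyperbolic, with two unstable directions. By the stable manifold theorem, solutions that remain in a small closed ball around $\cU$ lie on a $C^1$ manifold of codimension two and converge exponentially. Let $S_T$ be the closed set of data in $\cP$ whose solutions remain in this ball for $t\ge T$. Suppose that $f_0$ is interior to $S_T$, relative to $\cP$. Then the differential of the time $T$ map sends every direction $h-f_0$, $h\in\cP$, into a subspace of codimension two. This is impossible, because these directions span the measures of zero mass and the differential is invertible. By Baire's theorem, the data that do not converge to $\cU$ are dense. In particular $F$ exists, and it is smooth and positive by Proposition \ref{prop:red}. This proves (ii) and (iii).

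Statement (iv) follows from Lemmas \ref{lem:G} and \ref{lem:trap} below.
\end{proof}

\section{Strong and moderate noise}\label{sec:strong}

Here we prove Proposition \ref{prop:key} for $\gamma\le\gamma_*=0.935$. The values $\eps_j^*$ of $\eps_j$ at $\gamma_*$ are, after rounding,
\begin{gather*}
\eps_0^*=1.19047897,\quad \eps_1^*=0.23178929,\quad \eps_2^*=0.04744936,\quad \eps_3^*=0.00675431,\\
\eps_4^*=6.1152\cdot10^{-4},\quad \eps_5^*=3.4019\cdot10^{-5},\quad \eps_6^*=1.143\cdot10^{-6},\quad \eps_7^*=2.3\cdot10^{-8}.
\end{gather*}
Since $s(0)\le1$ and the $\eps_j$ decrease, we always have $\eps_0\le1+\eps_1$.

Put $T_3=(Q_3+\eps_1\nu_3)/(1+\eps_1)$ and $\theta_3=1+\eps_1$. For the other $k\ge2$, put $T_k=Q_k$ and $\theta_k=1$. Then
\begin{equation}\label{eq:T}
\dot\nu_k=\theta_k\big(T_k(\nu)-\nu_k\big),\qquad k\ge2,
\end{equation}
and $|T_k(\nu)|\le1$ for $\nu\in\cP$.

Consider two sequences in the closed unit disc, with $\nu_0=1$ and $\nu_{-k}=\bar\nu_k$, whose $k$-th terms differ by at most $d_k$ (so $d_0=0$). Their images under $T_k$ differ by at most $(Nd)_k$, where
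\begin{gather*}
(Nd)_{2n}=2d_n,\qquad (Nd)_3=d_1+d_2+\sum_{j\ge2}\eps_j^*(d_{j-1}+d_{j+2}),\\
(Nd)_{2n+1}=\sum_{j\ge0}\eps_j^*(d_{|n-j|}+d_{n+1+j})\quad(n\ge2).
\end{gather*}
We have $\sum\eps_j^*<1.478$ and $\sum(2j+1)^2\eps_j^*<4.85$. So for $d_k=k^2$ we get $(Nd)_k\le0.84k^2$ for $k\ge2$, and $(Nd)_k\le0.79k^2$ for $k\ge7$. This yields a comparison principle for sequences of size $O(k^2)$: if $d-Nd\le d'-Nd'$ for $k\ge2$ and $d_1\le d_1'$, then $d\le d'$.

We will use the two sequences
\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&k\ge7\\\hline
C_k&1&2&3.32&4&8&6.64&k^2\\
D_k&0&2&5.9&8&21&18.5&5k^2
\end{array}
\]
For $k\ge2$ they satisfy $NC\le C$ and $ND+C\le D$. Only $k=3$ and $k=5$ need a computation: there $NC$ is below $3.32$ and $7.96$, and $ND+C$ is below $5.88$ and $20.6$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{j\ge1}\eps_j^*(D_j+D_{j+1})<0.96 .
\end{equation}

Freeze the first mode at a value $z$ with $|z|\le1$, and compose each $T_k$ with the projection onto the closed unit disc. The resulting map is a contraction for the distance $\sup_k d_k/k^2$. Let $(\Phi_k(z))_{k\ge2}$ be its fixed point, and set $\Phi_1(z)=z$. By comparison, $\Phi_k$ is $C_k$-Lipschitz. By uniqueness, $\Phi_k(e^{i\alpha}z)=e^{ik\alpha}\Phi_k(z)$ and $\Phi_k(\bar z)=\overline{\Phi_k(z)}$. Hence $\Phi_k(0)=0$, and
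\[
Q_1(\Phi(z))-z=z\,G(|z|),\qquad G(r)=\eps_0-1+\frac1r\sum_{j\ge1}(-1)^j\eps_j\Phi_j(r)\Phi_{j+1}(r)\in\R .
\]

\begin{lemma}\label{lem:G}
We have $G(0+)=4\gamma/\pi-1$, and $|G'(r)+2\eps_1r|\le1.9\,\eps_1r$ for almost every $r\in(0,1)$.
\end{lemma}

\begin{proof}
We have $\Phi_{2n}=\Phi_n^2$, $|\Phi_k|\le C_kr$ and $|\Phi_k'|\le C_k$. The term $j=1$ equals $-\eps_1r^2$. For $j=2,3,4$, the quotient $\Phi_j\Phi_{j+1}/r$ equals $r\Phi_3$, $r^3\Phi_3$ and $r^3\Phi_5$. The derivatives of these are at most $2C_3r$, $4C_3r$ and $4C_5r$. For $j\ge5$ the quotient has the form $\Phi_n^2\Phi_l/r$, with derivative at most $4C_n^2C_lr$. At $\gamma_*$, the terms $j\ge2$ thus contribute at most $0.439\,r<1.9\,\eps_1^*r$ to $G'$. The ratios $\eps_j/\eps_1$ increase with $\gamma$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $\gamma\le\gamma_*$]
(a) An equilibrium satisfies $\nu=\Phi(\nu_1)$ and $\nu_1G(|\nu_1|)=0$, and $G$ is strictly decreasing. If $\nu_1$ is real, so are all the $\nu_k$.

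(c) Take a complete trajectory and a bounded time interval $J$. Let $z=\nu_1$ and $X_k=\|\dot\nu_k\|_{L^2(J)}$. Differentiate \eqref{eq:T} in time, and use Duhamel's formula, Young's inequality and $|\dot\nu_k|\le2$. This gives $X_k\le(NX)_k+\sqrt2$. By comparison, $X_k\le C_kX_1+O(k^2)$, uniformly in $J$.

Next, $d_k=\|\nu_k-\Phi_k(z)\|_{L^2(J)}$ satisfies $d_1=0$ and $d_k\le(Nd)_k+X_k$, by \eqref{eq:T}. So $d_k\le D_kX_1+O(k^2)$, and
\[
\|\dot z-zG(|z|)\|_{L^2(J)}\le\kappa X_1+O(1).
\]
Let $\mathcal G(r)=\int_0^rr'G(r')\,dr'$. Taking the scalar product with $\dot z$, we obtain
\begin{equation}\label{eq:grad}
(1-\kappa)X_1^2\le\big[\mathcal G(|z|)\big]_{\partial J}+O(X_1).
\end{equation}
Hence each $\dot\nu_k$ belongs to $L^2(\R)$. Being Lipschitz, it tends to zero at $\pm\infty$, so all limit points of the trajectory are equilibria.

If the invariant set contains no non-uniform equilibrium, then $z\to0$ at $\pm\infty$. We can then repeat the argument with $J=\R$, where the $O(\cdot)$ terms are absent. Now \eqref{eq:grad} gives $X_1=0$. Thus $z=0$, and $\nu_k=\Phi_k(0)=0$ for all $k\ge1$.

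(b) Let $F=g_2*\nu$ with $\nu_1=r>0$, and let $Lh=(1+\lambda)h$ with $\re\lambda\ge0$. We may assume that $h$ is even or odd. By \eqref{eq:inter}, $L^nh$ is the convolution of $g_{\tau_n}$ with a measure of norm at most $2^n\|h\|$. Choosing $2^n$ of order $k^2$, we see that $\eta_k=\gamma^{-2k^2}\int e^{ikx}h(dx)$ is $O(k^2)$.

For $k\ge2$ we have $(1+\lambda/\theta_k)\eta_k=(T'(\nu)\eta)_k$. By comparison, $|\eta_k|\le C_k|\eta_1|$, and we normalize $\eta_1=1$. Let $\eta^0$ be the solution of the same equations for $k\ge2$ with $\lambda=0$, with $\eta^0_1=1$ and with the same parity. Comparison gives $|\eta_k-\eta_k^0|\le D_k|\lambda|$. The equation for $k=1$ then yields
\[
|\lambda-\alpha|\le\kappa|\lambda|,\qquad\text{where }\alpha=(Q'(\nu)\eta^0)_1-1 .
\]
In the odd case $\eta^0_k=k\nu_k/r$ and $\alpha=0$, by rotation invariance. In the even case, $\alpha$ is the expression for $rG'(r)$ with $\eta^0$ in place of $\Phi'$. The estimates of Lemma \ref{lem:G} apply to it and give $\alpha<0$. In both cases $|\lambda|\le|\lambda-\alpha|$. So $\lambda=0$, and $h$ is a multiple of $F'$.

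Finally, suppose that $Lh-h=F'$, with $h$ odd. Then $h=L^nh-nF'$, so again $\eta_k=O(k^2)$. After scaling and subtracting a multiple of $\eta^0$, we have $Q'(\nu)\eta-\eta=\eta^0$ and $\eta_1=0$. Comparison gives $|\eta_k|\le D_k$, and the equation for $k=1$ gives $1\le\kappa$. This contradicts \eqref{eq:kappa}.
\end{proof}

\section{Weak noise: a gap for the order parameter}\label{sec:gap}

From now on $\gamma_*\le\gamma<1$. For an invariant set $\Omega$, let $A_k=\max_\Omega|\nu_k|$ and $R=A_1$. By \eqref{eq:Q}, $A_{2k}\le A_k^2$.

\begin{proposition}\label{prop:gap}
Either $\Omega=\{\cU\}$ or $R>0.99$.
\end{proposition}

Given $\nu\in\cP$, rotate it so that $\nu_1=r\ge0$, and put $b=\re\nu_2$ and $x_k=|\nu_k|^2$. Let $X,Y$ be independent with law $\nu$, with representatives such that $u=X-Y\in[-\pi,\pi]$. Set
\[
m=\tfrac12(X+Y),\qquad c=\cos(u/2),\qquad y=\sin^2(u/2),\qquad w=\cos m .
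\]
Then $\E\cos ku=x_k$, and $Q_k=\E[s(u)e^{ikm}]$ for odd $k$. In particular $\dot r=\E[sw]-r$ when $r>0$.

We approximate $s$ from one side by trigonometric polynomials, in the spirit of \cite{Vaaler}. They are
\begin{align*}
p_3&=c\,(1+\tfrac12y)=\tfrac98\cos\tfrac u2-\tfrac18\cos\tfrac{3u}2,\\
p_5&=c\,(1+\tfrac12y+\tfrac38y^2)=\tfrac{75}{64}\cos\tfrac u2-\tfrac{25}{128}\cos\tfrac{3u}2+\tfrac3{128}\cos\tfrac{5u}2 .
\end{align*}
Let $\chi_n=1-p_n$. Expanding $1/c=(1-y)^{-1/2}$ shows that $0\le\chi_3\le y^2$ and $0\le\chi_5\le y^3$.

\begin{lemma}\label{lem:s}
On $[-\pi,\pi]$ we have $p_5-0.0004\,c\le s\le1$.
\end{lemma}

\begin{proof}
As a function of $(\sigma^2,u)$, $s$ solves a heat equation on $[-\pi,\pi]$ with initial value $1$ and boundary values $0$. So it decreases with $\sigma$, and we may take $\gamma=\gamma_*$. In \eqref{eq:s} use $\cos((j+\frac12)u)=c\sum_n\binom{j+n}{2n}(-4y)^n$ for $j\le5$, and bound this cosine by $(2j+1)c$ for $j\ge6$. The resulting coefficients of $y^4$ and $y^5$ are positive, and
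\[
s/c\ge0.999946+0.49744\,y+0.3465\,y^2+0.2192\,y^3 .
\]
The right side minus $p_5/c$ is smallest near $y=0.119$, where it exceeds $-0.0004$.
\end{proof}

\subsection{The higher modes}

\begin{lemma}\label{lem:sup}
Suppose that $R\le0.82$, and let $q=\max(R^2,0.36)$. Then $A_k\le q$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Only odd $k$ need to be treated. By Lemma \ref{lem:s},
\begin{equation}\label{eq:Qapp}
\big|Q_{2n+1}-\tfrac98\nu_n\nu_{n+1}+\tfrac18\nu_{n-1}\nu_{n+2}\big|\le\Delta:=\E\chi_3+0.0004 .
\end{equation}
The Fourier series of $\chi_3$ gives $\E\chi_3=h_0+\sum_{k\ge1}(-1)^kh_kx_k$, where
\[
h_0=1-\frac7{3\pi},\qquad h_k=\frac9{2\pi(4k^2-1)}+\frac3{2\pi(4k^2-9)}>0 .
\]
Numerically $h_0=0.25728$, $h_1=0.38197$, $h_2=0.16370$ and $h_4=0.03142$. Also $h_{2k}\le h_k/4$ for $k\ge2$. Evaluating $\chi_3$ at $0$ and $\pi$ gives $h_4+h_6+h_8+\dots=\frac12-h_0-h_2=0.07902$.

\emph{The mode $k=3$.} Let $H$ be an upper bound for $h_4x_4+h_6x_6+\cdots$ on $\Omega$. The term $-\frac18\nu_3$ in \eqref{eq:Qapp} adds to the damping. Maximizing $\frac98qr-h_1r^2$ over $r$, we get
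\begin{equation}\label{eq:A3}
\tfrac98A_3\le0.2577+H+0.9921\,q^2 .
\end{equation}

\emph{The modes $k\ge5$.} Let $\cA\phi(t)=\int_0^\infty e^{-t'}\phi(t-t')\,dt'$, so that $\nu_k=\cA Q_k$. From $\dot x_{2k}\le2A_{2k}x_k-2x_{2k}$ and $\cA\dot\phi=\phi-\cA\phi$ we get $\cA x_{2k}\le2A_{2k}\,\cA x_k$. For odd $k\ge3$, it follows that $\sum_{j\ge1}h_{2^jk}\,\cA x_{2^jk}\le h_k\,\cA x_k$. The modes $4,8,16,\dots$ contribute at most $h_4(R^8+R^{16}/3)<0.007$ to $\Delta$. Therefore
\[
\cA\Delta\le0.265-h_1\cA x_1+h_2\cA x_2\le0.265,
\]
where the last step uses $2R^2h_2\le h_1$. For $n\ge3$ we conclude that
\begin{equation}\label{eq:Ak}
A_{2n+1}\le\tfrac98A_nA_{n+1}+\tfrac18A_{n-1}A_{n+2}+0.265 .
\end{equation}
For $k=5$ we keep the negative term. Use $x_2\le q|\nu_2|$ and $|\nu_2|\le\cA x_1$, and let $\alpha=\frac98A_3+h_2q$. Then
\[
|\nu_5(t)|\le0.265+\tfrac18q^{5/2}+\int_0^\infty e^{-t'}(\alpha t'-h_1)\,x_1(t-t')\,dt' .
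\]
Since $0\le x_1\le q$, this gives
\begin{equation}\label{eq:A5}
A_5\le0.265+\tfrac18q^{5/2}+q\,\alpha\,e^{-h_1/\alpha}.
\end{equation}

\emph{First pass.} Apply these bounds with $q$ replaced by $0.6724$, and with $H=0.055$, which only uses $x_4\le R^8$ and $x_k\le1$. They give $A_3\le0.677$, $A_5\le0.69$ and $A_7\le0.69$. For $n\ge4$, each product in \eqref{eq:Ak} contains an even index which is at least $4$. Since $\frac54(0.69)^3+0.265<0.69$, induction gives $A_k\le0.69$ for all $k\ge2$.

\emph{Second pass.} We may now take $H=0.018$, because $0.0791\cdot0.69^4<0.018$. The bounds \eqref{eq:A3} and \eqref{eq:A5} are convex in $q$. At $q=0.36$ they give $A_3\le0.3594$ and $A_5\le0.348$. At $q=0.6724$ they give $A_3\le0.644$ and $A_5\le0.667$. So $A_3,A_5\le q$. Finally, $\frac98q^3+\frac18q^2+0.265\le q$ on $[0.36,0.6724]$, and induction with \eqref{eq:Ak} ends the proof.
\end{proof}

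\subsection{A lower bound for the growth of the order parameter}

The order parameter loses most in collisions of nearly antipodal pairs whose midpoint points backwards. These are controlled by the following identity. Since $(c-w)^2=(1-\cos X)(1-\cos Y)$ and $2y=1-\cos(X-Y)$, independence gives
\begin{equation}\label{eq:D}
\begin{aligned}
\E\big[y(c-w)^2\big]&=\tfrac12(1-r)^2-\tfrac12\big|\E[(1-\cos X)e^{iX}]\big|^2\\
&\le\tfrac12(1-r)^2-\tfrac18(1+b-2r)^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\mu>0$, and let $K\ge0$ be a function of $u$ with $K\ge\chi_5^2/y-2c\chi_5/\mu$. Then
\begin{equation}\label{eq:growth}
\begin{aligned}
\E[sw]-r\ge{}&\tfrac{11}{64}r-\tfrac{25}{128}rb+\tfrac3{128}\re(\nu_3\bar\nu_2)-0.0004\\
&-\frac\mu2\,\E K-\frac{(1-r)^2}{4\mu}+\frac{(1+b-2r)^2}{16\mu}.
\end{aligned}
\end{equation}
One may take $K=y^4$. If $\mu\le1$, one may also take $K=(1-v/v_0)_+^2$, where $v=\pi-|u|$ and $v_0=2/(\frac{15}8+\frac1\mu)$.
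\end{lemma}

\begin{proof}
Let $w_-=\max(-w,0)$. Lemma \ref{lem:s} gives $sw\ge p_5w-\chi_5w_--0.0004$. When $w<0$,
\[
\chi_5w_-=\chi_5(c-w)-c\chi_5\le\frac{y(c-w)^2}{2\mu}+\frac\mu2K,
\]
and the resulting bound is trivial when $w\ge0$. Take expectations, and use \eqref{eq:D} together with $\E[w\cos((j+\frac12)u)]=\re(\nu_{j+1}\bar\nu_j)$. This gives \eqref{eq:growth}.

The choice $K=y^4$ is admissible because $\chi_5\le y^3$. For the second choice, let $\theta=v/2$ and $l=1-\frac{15}8\theta$. Then $c=\sin\theta$, $y=\cos^2\theta$ and $\chi_5=1-\frac{15}8\int_0^\theta\cos^5$. Hence $l\le\chi_5\le l+\frac{25}{16}\theta^3$. For $\theta\le v_0/2<0.35$, expanding the square shows that
\[
\chi_5^2\le(l^2+\theta^2-\tfrac13\theta^3)(1-\theta^2),
\]
and we also have $c\chi_5\ge\theta l-\frac16\theta^3$. Since $y\ge1-\theta^2$ and $\mu\le1$, we obtain
\[
\chi_5^2/y-2c\chi_5/\mu\le(l-\theta/\mu)^2=(1-v/v_0)^2 .
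\]
For larger $\theta$ the left side stays non-positive, because $\chi_5/y$ decreases and $c$ increases.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}
Suppose that $R>0$, and consider a point of $\Omega$ where $r=R$. At this point $\dot r=0$ and $b\le\beta:=|\nu_2|\le R^2$. We exclude four ranges of $R$.

\smallskip\noindent\emph{Step 1: $0.82\le R\le0.99$.}
From $|\E[e^{iX}(e^{iX}-r)^2]|\le1-r^2$ we get $|\nu_3-2r\nu_2+r^3|\le1-r^2$. Therefore
\begin{equation}\label{eq:toep}
\re(\nu_3\bar\nu_2)\ge2R\beta^2-R^3b-(1-R^2)\beta .
\end{equation}
Insert this in \eqref{eq:growth} and drop the last term. The part that depends on $(b,\beta)$ decreases in $b$, and then decreases along $b=\beta$. So we may replace $b$ and $\beta$ by $R^2$. Put
\[
\Gamma(R)=\tfrac{11}{64}R-\tfrac{25}{128}R^3-0.0004,\qquad J_1(R)=\tfrac3{128}R^2(R^3+R^2-1).
\]
Take $K=y^4$ and $\mu=\frac52(1-R)$. Dropping the negative term in $x_3$,
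\[
\E y^4\le\tfrac{35}{128}-\tfrac7{16}R^2+\tfrac7{32}R^4+\tfrac1{128}R^8\le0.08\qquad\text{for }0.82\le R\le1 .
\]
We obtain $0\ge\Gamma(R)+J_1(R)-0.2\,(1-R)$. The right side is concave. It exceeds $3\cdot10^{-4}$ at $0.82$ and $7\cdot10^{-5}$ at $0.99$, a contradiction.

\smallskip\noindent\emph{Step 2: $0.6\le R\le0.82$.}
Take $K=(1-v/v_0)_+^2$. Then $\E K=\kappa_0+\sum_{k\ge1}(-1)^k\kappa_kx_k$, with
\[
\kappa_0=\frac{v_0}{3\pi},\qquad\kappa_k=\frac{4(kv_0-\sin kv_0)}{\pi k^3v_0^2}>0 .
\]
Averaging $K$ over the multiples of $\pi$, and then of $\pi/2$, gives $\sum_{j\ge0}\kappa_{2j}=\frac12$ and $\sum_{j\ge0}\kappa_{4j}=\frac14$. By Lemma \ref{lem:sup}, $x_k\le R^8$ for even $k\ge4$, and $x_{4j}\le R^{16}$ for $j\ge2$. So $\E K\le\bar K(R)-\kappa_3x_3$, where
\[
\bar K(R)=\kappa_0-\kappa_1R^2+\kappa_2R^4+(\tfrac14-\kappa_2+\kappa_4)R^8+(\tfrac14-\kappa_0-\kappa_4)R^{16}.
\]
For $R\ge0.75$ we take $\mu=0.45$, drop $x_3$ and use \eqref{eq:toep}. For $R\le0.75$ we take $\mu=1$ and use
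\[
\tfrac3{128}\re(\nu_3\bar\nu_2)+\tfrac12\kappa_3x_3\ge J_2(R):=-(3R^2/128)^2/(2\kappa_3).
\]
The last term of \eqref{eq:growth} has slope at most $(1-R)^2/8\mu$ in $b$. This is too small to affect the monotonicity used in Step 1, so we may again put $b=\beta=R^2$. Thus
\[
0\ge\Gamma(R)+J_i(R)-\frac\mu2\bar K(R)-\frac{(1-R)^2}{4\mu}+\frac{(1-R)^4}{16\mu}.
\]
The right side is concave on each interval. The last column below gives lower bounds for it at the two endpoints, and these are positive.
{\small
\[
\begin{array}{c|cc|ccccc|c}
R&\mu&i&\kappa_0&\kappa_1&\kappa_2&\kappa_3&\kappa_4&\\\hline
[0.6,0.75]&1&2&.073811&.144091&.133975&.118614&.099950&.0003,\ .0012\\{}
[0.75,0.82]&.45&1&.051793&.102359&.098760&&.085541&.0004,\ .0003
\end{array}
\]}

\noindent\emph{Step 3: $0.25\le R\le0.6$.}
We return to the variables $a_k=\gamma^{2k^2}\nu_k$. Lemma \ref{lem:sup} gives $A_k\le0.36$ for $k\ge2$. With respect to $dx/2\pi$, the $\pi$-periodic part of $f$ has density $1+E'$, where
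\[
E(x)=\sum_{n\ne0\text{ even}}\frac{\bar a_ne^{inx}}{in}.
\]
Let $E_4$ be the part of this sum with $|n|\ge4$. Since $E^2E'$ and $E_4^2E_4'$ have zero integral,
\begin{equation}\label{eq:pos}
\int E^2\,df=\|E\|_2^2,\qquad\int E_4^2\,df\le(1+2|a_2|)\,\|E_4\|_2^2 .
\end{equation}
The condition $\dot r=0$ reads
\[
\Big(1-\frac\pi{4\gamma}\Big)a_1=\sum_{k\ge2\text{ even}}\re\Big[\bar a_k\Big(\frac{a_{k-1}}{2k-1}-\frac{a_{k+1}}{2k+1}\Big)\Big].
\]
In the terms with $k\ge4$, replace both denominators by $2k$. The sum of these terms becomes $\frac12\int E_4\sin x\,df$. The error is at most
\[
\gamma^{10}(0.36)^3\sum_{n\ge2}\frac2{16n^2-1}\le0.0038\,\gamma^{10}.
\]
Let $Z^2=\frac12\|E_4\|_2^2=\sum_{n\ge2}|a_{2n}|^2/4n^2$. We have $A_{2n}\le0.36^2$ for $n\ge2$, and $A_{4n}\le0.36^4$ for $n\ge2$. These give $Z\le0.0452\,\gamma^{10}$. Put $b'=\re a_2$, so that $b'\le\beta':=\gamma^8R^2$. By the Cauchy--Schwarz inequality and \eqref{eq:pos},
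\[
\Big(1-\frac\pi{4\gamma}\Big)a_1\le\tfrac13a_1b'+\tfrac12\sqrt{(1-b')(1+2\beta')}\,Z+\gamma^{10}(0.072R^2+0.0038).
\]
The right side increases with $b'$, so we may put $b'=\beta'$. Then $(1-\beta')(1+2\beta')\le\frac98$. Also $1-\frac\pi{4\gamma}\ge(1-\frac\pi4)\gamma^8$ on $[\gamma_*,1]$, and $a_1=\gamma^2R$. Dividing by $\gamma^{10}$,
\[
0.2146\,R-\tfrac13R^3-0.072\,R^2\le0.0278 .
\]
The left side is concave and exceeds $0.03$ at $R=0.25$ and at $R=0.6$, a contradiction.

\smallskip\noindent\emph{Step 4: $R\le0.25$.}
For odd $k$ write $Q_k^0=\frac{4\sin(k\pi/2)}{\pi k}a_k+B_k$. Then
\[
\frac{B_k}k=\pm\frac4\pi\sum_{n\ne0\text{ even}}\frac{a_na_{k-n}}{k(k-2n)}
=\pm\int e^{ikx}\sum_{n\ne0\text{ even}}\frac{a_ne^{-inx}}n\big(e_n(k)-e_0(k)\big)\,f(dx),
\]
where $e_n(k)=\frac2{\pi(k-2n)}$. The sequences $e_n$ are orthonormal in $\ell^2(2\Z+1)$. So Jensen's inequality and \eqref{eq:pos} give
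\[
\sum_{k\text{ odd}}|B_k/k|^2\le\int\big(\|E\|_2^2+E^2\big)\,df=2\|E\|_2^2 .
\]
Let $Y_e^2$ and $Y_o^2$ be the suprema over $\Omega$ of $\sum|a_k|^2/k^2$, the sum being taken over even $k\ge2$ and over odd $k\ge3$ respectively. Let $\rho=\gamma^2R$. Duhamel's formula on complete trajectories gives
\[
\Big(1-\frac4{5\pi}\Big)Y_o\le\sqrt2\,Y_e,\qquad Y_e^2\le\tfrac14\big(\rho^4+0.36^2(Y_o^2+Y_e^2)\big).
\]
Hence $Y_e\le0.543\rho^2$. At the point where $r=R$,
\[
0.203\,\rho\le\Big(\frac4\pi-\frac1\gamma\Big)\rho\le|B_1|\le\sqrt2\,Y_e\le0.77\rho^2 .
\]
This is impossible for $0<\rho\le0.25$. If $R=0$, the same bounds give $Y_e=Y_o=0$, that is $\Omega=\{\cU\}$. \qed

\section{Weak noise: the model near perfect alignment}\label{sec:aligned}

We now prove a contraction estimate near Dirac masses. As for inelastic Maxwell models on the line \cite{CT}, it uses test functions with controlled second derivative, once mass and mean direction have been matched. The difficulty is that $s'$ and $s''$ blow up near $u=\pm\pi$ as $\sigma\to0$.

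Let $\sigma_*$ be the value of $\sigma$ at $\gamma_*$, so that $2\sigma_*=0.73326$, and let $\Lambda=\sigma_*/\sigma\ge1$. Put $\delta=1-s(0)$ and $\omega(u)=e^{-(\pi-|u|)^2/8\sigma^2}$. We regard $y(x)=\sin^2(x/2)$ as a function on $\T$.

\begin{lemma}\label{lem:s2}
We have $\delta\le4\cdot10^{-5}\Lambda^{-8}$ and $\delta=O(e^{-\pi^2/8\sigma^2})$. On $[-\pi,\pi]$,
\begin{gather}
|s'|\le1.09\Lambda\,\omega,\qquad|s''|\le13\Lambda^3\omega,\qquad\omega\le y^2+6.2\cdot10^{-4}\Lambda^{-8},\label{eq:sder}\\
s\ge c\,(1+0.48y)-\delta,\qquad s\ge p_3-3.3\cdot10^{-4}\Lambda^{-8}.\label{eq:slow}
\end{gather}
\end{lemma}

\begin{proof}
We use repeatedly that $e^{-a\Lambda^2}\le e^{-a}\Lambda^{-8}$ for $a\ge4$. We have
\[
1-s(u)\le4\,\mathbb P(2\sigma\xi>\pi-|u|).
\]
The usual Gaussian tail bound gives the claims on $\delta$, and the second bound in \eqref{eq:slow} for $|u|\le0.365$. For larger $|u|$ that bound follows from Lemma \ref{lem:s}.

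The function $s'/2$ is an alternating sum of Gaussian densities of variance $4\sigma^2$, centered at the odd multiples of $\pi$. The nearest one bounds $|s'|/2$, and termwise differentiation gives the bound on $s''$.

Let $v=\pi-|u|$. The function $-v^{-2}\log\cos(v/2)$ is increasing, so a check at $v=2.82$ shows that $\omega\le\cos^4(v/2)=y^2$ for $v\le2.82$. For $v\ge2.82$ we have $\omega\le6.2\cdot10^{-4}\Lambda^{-8}$.

The first bound in \eqref{eq:slow} follows from Lemma \ref{lem:s} when $y\ge0.016$. When $y\le0.016$ we have $|s''|\le0.0081$, so $s\ge1-\delta-0.02y$. It remains to note that $c\le1-y/2$.
\end{proof}

Let $\cK$ be the convex set of all $\nu\in\cP$ with $\int\sin x\,d\nu=0$ and $\int y\,d\nu\le5\delta$. On $\cK$ we have $\nu_1\ge1-10\delta$.

\begin{lemma}\label{lem:trap}
If a solution of \eqref{eq:nu} has $|\nu_1(0)|\ge0.99$, then $|\nu_1(t)|\ge0.98$ for $t\ge0$, and all its weak limit points as $t\to\infty$ are rotations of elements of $\cK$.
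\end{lemma}

\begin{proof}
Let $d=1-r$, $\beta=|\nu_2|$ and $V=d-\frac18(1-\beta)$. Since $1-\beta\le4d$, we have $d/2\le V\le d$. By \eqref{eq:slow}, $sw\ge p_3w-\chi_3w_--\delta-0.02y$. Now $\E y\le d$. Also $\chi_3w_-\le y^2|c-w|$, so \eqref{eq:D} gives $\E[\chi_3w_-]\le d\sqrt{d/2}$. Hence
\[
\dot r\ge\tfrac18r(1-\beta)-d\sqrt{d/2}-0.02d-\delta .
\]
Together with $\dot\beta\le r^2-\beta$, this yields
\[
\dot V\le\delta-d\,\big(0.23-\tfrac58d-\sqrt{d/2}\big).
\]
The bracket exceeds $0.117$ for $d\le0.02$. So the condition $V\le0.01$ is preserved, and eventually $d\le7\cdot10^{-4}$. Then the bracket exceeds $0.2$, so $\limsup V\le5\delta$. Finally, after rotation, $\int y\,d\nu=d/2\le V$.
\end{proof}

Let $B=300\Lambda^3$ and $W=2y+3y^2$. For $\psi\in C^2(\T)$, put $\Pi\psi=\psi-\psi(0)-\psi'(0)\sin x$. Let $\tn\psi$ be the least constant $a$ such that
\[
|\Pi\psi|\le aW\qquad\text{and}\qquad|(\Pi\psi)''|\le a(1+By^2).
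\]
Let $\mathcal T$ be the set of all $\psi$ with $\Pi\psi=\psi$ and $\tn\psi\le1$. For $p\in\cK$, define $\cL_p$ by $\langle\cL_p\psi,h\rangle=2\langle\psi,M_s(p,h)\rangle$.

\begin{lemma}\label{lem:contr}
For $p\in\cK$ and $\psi\in\mathcal T$,
\[
\tn{\cL_p\psi}\le0.9,\qquad\tn{\cL_p\sin}\le1.18,\qquad|\langle\psi',p\rangle|\le0.062 .
\]
\end{lemma}

\begin{proof}
Write $\cL=\cL_p$. In this proof $X=x$ is fixed, $Y$ has law $p$, and $y$ stands for $y(x)$. The symbols $u,m,c,w$ keep their meaning. Let $\bar y=\E y(Y)\le2\cdot10^{-4}\Lambda^{-8}$ and $\zeta=1.2\cdot10^{-3}\Lambda^{-8}$.

\emph{The weights.} We claim that
\begin{equation}\label{eq:weights}
\E\omega(u)\le y^2+\zeta,\qquad\cL y\le\tfrac12y+0.58y^2+\zeta,\qquad\cL(y^2)\le0.58y^2+\zeta .
\end{equation}
Since $\E\sin Y=0$, we have $|\E e^{iY}-1|\le2\bar y$ and $|\E e^{2iY}-1|\le8\bar y$. So $\E y(u)^2\le y^2+2\bar y$, and \eqref{eq:sder} gives the first claim.

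Next, $\cL y=\E[1-sw]$ and $\cL(y^2)=\cL y+\frac12(\E w^2-1)$, with $\E w^2\le1-y+\bar y$. We also have
\[
p_3w=\tfrac9{16}(\cos x+\cos Y)-\tfrac1{16}\big(\cos(2x-Y)+\cos(x-2Y)\big),
\]
so that $\E[1-p_3w]\le\frac12y+\frac12y^2+1.75\bar y$. Moreover $w_-\le|c-w|=2\sqrt{y\,y(Y)}$, and $w_-=0$ unless $y+y(Y)\ge1$. Distinguishing the cases $y\le\frac12$ and $y>\frac12$, we find $\E w_-\le2\bar y+0.08y^2$. The second bound in \eqref{eq:slow} now gives the other two claims.

At $x=0$ we have $w=c$, and $s\ge c-\delta$ gives the better bound $\cL y(0)\le\bar y+\delta$.

\emph{The first derivative.} Landau's inequality $\|\psi'\|_\infty^2\le2\|\psi\|_\infty\|\psi''\|_\infty$ gives $|\psi'|\le55\Lambda^{3/2}$. Use this for $y\ge0.38$, and use $|\psi'|\le|x|(1+By^2)$ for $y\le0.38$. We get $|\psi'|\le2.2\sqrt y+152\Lambda^3y$. Hence
\begin{equation}\label{eq:psi1}
\int|\psi'|\,dp'\le0.062\Lambda^{-4}\qquad\text{for all }p'\in\cP\text{ with }\int y\,dp'\le5\delta .
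\end{equation}
This proves the third assertion of the lemma.

Let $\Psi=\cL\psi$ and $\psi_-(m)=\psi(m)-\psi(m+\pi)$, so that $|\psi_-|\le5$. Differentiating,
\[
\Psi'=\tfrac12\cL(\psi')+\E[s'\psi_-],\qquad\Psi''=\tfrac14\cL(\psi'')+\E[s'\psi_-']+\E[s''\psi_-].
\]
Apply \eqref{eq:psi1} to $p'=M_s(p,\delta_0)$, where $\delta_0$ is the Dirac mass at $0$. This gives
\[
|\Psi'(0)|\le0.062\Lambda^{-4}+5.45\Lambda\zeta\le0.069\Lambda^{-4}.
\]

\emph{The second derivative.} By \eqref{eq:sder} and \eqref{eq:weights},
\begin{equation}\label{eq:psi2}
|\Psi''|\le\tfrac12+\tfrac B4(0.58y^2+\zeta)+185\Lambda^3(y^2+\zeta)\le0.812\,(1+By^2).
\end{equation}
Since $|\sin x|\le2\sqrt y\le0.28(1+By^2)$, it follows that $|(\Pi\Psi)''|\le0.832\,(1+By^2)$.

\emph{The function itself.} Let $x_0=\frac12\Lambda^{-3/4}$. For $|x|\le x_0$, integrating $1+By^2$ twice from $0$ gives at most $\frac12x^2(1+Bx^4/240)\le1.079\,W$. So $|\Pi\Psi|\le0.9W$ there.

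For $x_0\le|x|\le\pi$ we have $y\ge0.0612\Lambda^{-3/2}$. By \eqref{eq:weights}, $|\Psi|\le\cL W\le y+2.9y^2+5\zeta$. Therefore
\[
|\Pi\Psi|\le y+2.9y^2+10\zeta+0.069\Lambda^{-4}|\sin x|\le y+2.9y^2+\min(0.76y,\,0.081).
\]
This is at most $0.9W$, as one sees by treating $y\le0.2$ and $y\ge0.2$ separately. The first assertion follows.

\emph{The sine.} For $\Psi=\cL\sin=2\E[s\sin m]$, the bound \eqref{eq:psi2} holds with the same proof. Also
\[
|\Psi'(0)-1|\le\cL y(0)+2.18\Lambda\zeta\le0.003\Lambda^{-7}.
\]
Hence $|(\Pi\Psi)''|\le1.093\,(1+By^2)$, and $|\Pi\Psi|\le1.18W$ for $|x|\le x_0$. Finally, $2c\sin m=\sin x+\sin Y$ and $|s-c|\le y(u)+\delta$. So $|\Psi-\sin x|\le2(y+\bar y+\delta)$, which gives $|\Pi\Psi|\le2.05y\le1.18W$ for $|x|\ge x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $\gamma\ge\gamma_*$]
Apply Lemma \ref{lem:trap} to the solution of \eqref{eq:nu} that starts from $\delta_0$. Its limit set contains an even complete trajectory $\nu^e_t$ in $\cK$.

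Let $\nu_t$ be any complete trajectory made of rotations of elements of $\cK$. Let $\vartheta(t)$ be the argument of $\nu_1(t)$, and let $\tilde\nu_t\in\cK$ be $\nu_t$ rotated by $-\vartheta(t)$. Put $h=\tilde\nu-\nu^e$ and $p=\frac12(\tilde\nu+\nu^e)\in\cK$. Then $\langle1,h\rangle=\langle\sin,h\rangle=0$, and
\[
\frac d{dt}\langle\psi,h\rangle=-\langle\psi,h\rangle+\langle\cL_p\psi,h\rangle-\dot\vartheta\,\langle\psi',\tilde\nu\rangle .
\]
Let $n$ be the supremum of $\langle\psi,h_t\rangle$ over $t\in\R$ and $\psi\in\mathcal T$. It is finite. The choice $\psi=\sin$ gives $|\dot\vartheta|\,\tilde\nu_1\le1.18\,n$. For $\psi\in\mathcal T$, Duhamel's formula and Lemma \ref{lem:contr} then give
\begin{equation}\label{eq:final}
n\le\Big(0.9+\frac{1.18\cdot0.062}{1-10\delta}\Big)n\le0.98\,n .
\end{equation}
So $h=0$ and $\dot\vartheta=0$. Taking for $\nu$ the time shifts of $\nu^e$, we see that $\nu^e$ is an equilibrium. Every $\nu$ as above is a rotation of it. Put $F=g_2*\nu^e$.

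By Proposition \ref{prop:gap} and Lemma \ref{lem:trap}, every invariant set other than $\{\cU\}$ contains such a trajectory $\nu$. This proves (c). It also proves (a), since an equilibrium is itself an invariant set.

For (b), let $\cL=\cL_{\nu^e}$ act on $C^2(\T)$ modulo constants. Rotation invariance gives $\langle(\cL\psi)',\nu^e\rangle=\langle\psi',\nu^e\rangle$. So the hyperplane $\mathcal H=\{\psi:\langle\psi',\nu^e\rangle=0\}$ is invariant. For $\psi\in\mathcal H$ we have $|\psi'(0)|\,\nu_1^e\le0.062\,\tn\psi$. Hence $\tn\cdot$ is a norm on $\mathcal H$, and $\tn{\cL\psi}\le0.98\,\tn\psi$ as in \eqref{eq:final}.

The generalized eigenvectors of $L$ for non-zero eigenvalues are smooth. So we may regard $L$ as a compact operator on the integrable functions of zero mean. Let $\mathcal V$ be the sum of the generalized eigenspaces of its adjoint $L^*$ for the eigenvalues of modulus at least one. By \eqref{eq:inter}, $g_2*L^*\psi=\cL(g_2*\psi)$, and convolution with $g_2$ is injective. Thus $g_2*\mathcal V$ is a finite-dimensional $\cL$-invariant space on which all eigenvalues have modulus at least one. It meets the complexification of $\mathcal H$ only in $0$, so $\dim\mathcal V\le1$. Since $LF'=F'$, this proves (b).
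\end{proof}

\section{Conclusion}\label{sec:conclu}

For the Maxwellian Bertin--Droz--Gr\'egoire equation with Gaussian noise, we have found all equilibria and shown that every solution converges to one of them, at every positive noise level. The picture is the same as for the Fokker--Planck model of \cite{FL}, although no free energy is available.

The Gaussian form of the noise is used in Proposition \ref{prop:red}, and our proof does not cover other noise laws. Nor does it cover the hard-sphere collision rate, for which the even modes are no longer driven by squares. It would be interesting to know whether the same phase diagram holds in these cases, and on spheres of higher dimension. Finally, Proposition \ref{prop:key}(b) shows that throughout the ordered phase the linearized collision operator has a spectral gap, with rotation as its only neutral direction at fixed mass. This is the spectral information from which a derivation of hydrodynamic equations far from the threshold would start.

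\end{document}
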